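\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HL}{\mathcal{H}_L}
\newcommand{\varep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\supp}{\operatorname{supp}}
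\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Most convex sets are not rotation sets in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which convex sets are rotation sets of homeomorphisms isotopic to the identity on a closed surface of genus $g\ge 2$. We prove that a Baire generic compact convex set containing $0$ is neither a rotation set nor the convex hull of one. We also exhibit an open set of convex bodies, with $0$ in their interior, that cannot be realized. In particular, Kwapisz's realization theorem for rational polygons has no counterpart in higher genus.

The main tool is a variant of Guih\'eneuf's network of rotational horseshoes \cite{Gui1}, attached to a face of a limit of rotation sets, in which passing from one orbit to another costs arbitrarily little time.
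\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with the realization problem for rotation sets on closed surfaces of genus $g\ge 2$: which convex sets can occur? We show that, in the sense of Baire, almost none does.

On the torus, rotation sets are compact and convex \cite{MZ}, and Kwapisz \cite{Kwa1} realized every convex polygon with rational vertices. Hence they are dense among compact convex sets. Other shapes were obtained in \cite{BCH}, and Le Calvez and Tal \cite{LT} found an obstruction: the boundary cannot contain a segment of irrational slope with a rational point in its interior.

In higher genus, rotation sets need not be convex. Recent works explain how they are assembled from convex pieces: see \cite{ABP} for generic homeomorphisms, \cite{GGL} for ergodic rotation sets, and \cite{Gui1,Gui2} for the connections between pieces. These results leave open which shapes a piece of full dimension can have. Garc\'ia-Sassi, Guih\'eneuf and Lessa point out, after \cite[Theorem~A]{GGL}, that finding restrictions on the shapes of the pieces seems very difficult. This is the problem we address.

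\subsection*{Framework}

Let $S$ be a closed oriented hyperbolic surface of genus $g\ge2$, with universal cover $\wt S$, distance $d$, circle at infinity $\partial\wt S$ and deck group $\G$. An element $f$ of the identity component $\Homeo_0(S)$ has a unique lift $\wt f$ commuting with $\G$. This lift extends by the identity to $\partial\wt S$.

We write $[T]\in H_1(S,\Z)$ for the class of $T\in\G$, and fix a smooth map $J:\wt S\to H_1(S,\R)$ such that $J(Tx)=J(x)+[T]$. We choose a norm on $H_1(S,\R)$ for which $J$ is $1$-Lipschitz, and use the dual norm on $H^1(S,\R)$. For $\alpha\in H^1(S,\R)$ we set $u_\alpha=\alpha\circ J$. The cup product is denoted by $\wedge$.

\subsection*{Rotation sets}

The following definition goes back to Schwartzman \cite{Sch} and Pollicott \cite{Pol}.

\begin{definition}
The \emph{rotation set} $\rot(f)$ of $f\in\Homeo_0(S)$ is the set of limits of sequences
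\[\frac{J(\wt f^{n_k}(x_k))-J(x_k)}{n_k},\qquad x_k\in\wt S,\quad n_k\to+\infty.\]
We denote by $K(f)$ its convex hull.
\end{definition}

The set $K(f)$ is compact, and contains $0$ because $\wt f$ has a fixed point. It is also the set of vectors $\rho(\mu)=\int_S(J\circ\wt f-J)\dd\mu$, where $\mu$ is an $f$-invariant probability measure.

Let $\K$ be the set of compact convex subsets of $H_1(S,\R)$ containing $0$. It is complete for the Hausdorff distance $d_H$.

\subsection*{Forbidden shapes}

Here is our main result.

\begin{theo}\label{ThMeagre}
The set $\{K(f)\mid f\in\Homeo_0(S)\}$ is meagre in $\K$.
\end{theo}

In particular, a generic element of $\K$ is not a rotation set. Nor is it the closure of a piece of an ergodic rotation set. Indeed, distinct pieces are orthogonal for the intersection form \cite[Theorem~F]{GGL}, so the closure of a piece of full dimension equals $K(f)$.

Theorem~\ref{ThMeagre} says nothing about the countable family of rational polytopes. Our second result shows that some of them are forbidden too. Fix a basis $(\eta_1,\dots,\eta_{2g})$ of $H^1(S,\Z)$ such that $\eta_1\wedge\eta_2=2$; for instance, complete $\eta_1=a_1$ and $\eta_2=2b_1+a_2$, where $(a_i,b_i)$ is a symplectic basis. Consider the box
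\[Q=\Big\{|\eta_1|\le\tfrac1{15g},\ \ |\eta_2|\le\tfrac1{15g},\ \ |\eta_j|\le1\text{ for }j\ge3\Big\}\subset H_1(S,\R).\]

\begin{theo}\label{ThBox}
No $f\in\Homeo_0(S)$ satisfies $\frac56Q\subset K(f)\subset Q$. Hence the sets $K(f)$ are not dense in $\K$, and some rational polytopes containing $0$ in their interior are not rotation sets.
\end{theo}

\subsection*{Faces close to a rational hyperplane}

Theorem~\ref{ThMeagre} comes from an explicit obstruction, which concerns the following families of homeomorphisms.

\begin{definition}
For $L>0$, we denote by $\HL$ the set of $f\in\Homeo_0(S)$ such that for any $x\in\wt S$ and $n\ge0$,
\[d(\wt f(x),x)\le L\qquad\text{and}\qquad\dist\big(J(\wt f^n(x))-J(x),\,nK(f)\big)\le L.\]
\end{definition}

Recall that a point of a convex set is \emph{exposed} if it is the only point of the set where some affine function attains its minimum.

\begin{theo}\label{ThFace}
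Let $K\in\K$ contain $0$ in its interior, and let $\alpha\in H^1(S,\Q)$ satisfy $\max_K\alpha=1$. Suppose that the face $F=K\cap\{\alpha=1\}$ has infinitely many exposed points outside $H_1(S,\Q)$. Then for any $L>0$ there exists $c>0$ such that for any $0<\varep<c$ and any $f\in\HL$,
\[d_H\big(K(f),\,(1-\varep)K\big)\ge c\,\varep.\]
\end{theo}

\subsection*{Tools}

The guiding idea is taken from \cite{Gui1}, which builds on the forcing theory \cite{LT} and on the tracking geodesics of \cite{GGL}: crossings of tracking geodesics act as heteroclinic connections, and cycles of the resulting network give rotation vectors. In \cite{Gui1} each connection takes a definite amount of time, and the network is used to produce vectors of $\rot(f)$. We use it in the opposite direction, as a constraint on the boundary of $K(f)$. For this we need connections whose cost tends to $0$.

These appear when a face is very close to a rational hyperplane without being contained in it. Orbits that rotate like points of the face then have a \emph{phase}, which drifts slowly around a circle. So we can pick orbits of almost equal phases, in any prescribed order. This gives a family of geodesics all of whose directed cycles lie in the cone over $F$ (Proposition~\ref{PropCircuit}). We then show that such a family carries only finitely many irrational exposed directions.

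We do not build Markovian rectangles. As in the description of connections by essential loops in \cite[Section~4.2]{Gui1}, we use that curves with linked ends at infinity have to meet. The cost of a connection is measured by \emph{height functions}, a form of the cross sections of Schwartzman and Fried \cite{Sch,Fri}, or of the sub-actions of ergodic optimization. Our main technical step is Proposition~\ref{PropHair}, which makes these functions compatible with plane topology. Crossings of minimizing laminations are also a classical source of constraints on stable norms of surfaces, see Massart \cite{Mas}.

The proof of Theorem~\ref{ThBox}, in Section~\ref{SecBox}, is independent of the others.

\section{Preliminaries}

\subsection{Bounded deviations}

The following is due to Guih\'eneuf \cite[Theorem~F]{Gui2}; see \cite{AJ,Lel} for earlier results of this kind. It will only serve to deduce Theorem~\ref{ThMeagre} from Theorem~\ref{ThFace}.

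\begin{theorem}\label{ThDev}
Let $f\in\Homeo_0(S)$ be such that $K(f)$ has nonempty interior. Then $\dist\big(J(\wt f^n(x))-J(x),nK(f)\big)$ is bounded independently of $x\in\wt S$ and $n\ge0$. In other words, $f\in\HL$ for some $L$.
\end{theorem}

\subsection{Geodesics and laminations}

We freely use the Morse lemma: quasi-geodesics of $\wt S$ with given constants stay at a uniformly bounded distance from geodesics, and their ends depend continuously on them for pointwise convergence. We also need the following classical facts \cite{CB,Kat,Lev}.

\begin{theorem}\label{ThLam}
A geodesic lamination of a closed hyperbolic surface meets any transverse geodesic arc in a nowhere dense set. Its unit tangent vectors carry finitely many ergodic probability measures of the geodesic flow. The support of each of these measures projects to a sublamination in which every half-leaf is dense.
\end{theorem}

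A \emph{null axis} is the axis of a nontrivial $T\in\G$ such that $[T]=0$. The map $J$ is bounded on a null axis. Null axes are dense in the space of geodesics, because the limit set of the normal subgroup $[\G,\G]$ is the whole of $\partial\wt S$.

\begin{lemma}\label{LemRay}
There exists $R>0$ with the following property. Call \emph{null ray from $y$} a path $r:[0,+\infty)\to\wt S$ that starts at $y$, converges to some $r(\infty)\in\partial\wt S$ and satisfies $\|J\circ r-J(y)\|\le R$. If $y_k\to b\in\partial\wt S$, then there are null rays $r_k$ from $y_k$ such that $r_k(\infty)\to b$.
\end{lemma}

\begin{proof}
Fix a null axis. Each $y_k$ is at a uniformly bounded distance from a translate $\gamma_k$ of this axis. Let $b_k$ be the end of $\gamma_k$ closest to $b$. Then $b_k\to b$, since otherwise a subsequence of $(\gamma_k)$ would avoid a neighbourhood of $b$. Join $y_k$ to $\gamma_k$ by the shortest segment, and follow $\gamma_k$ towards $b_k$.
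\end{proof}

\section{Height functions}

In this section we fix $f\in\HL$, and suppose that $K(f)$ contains the ball of centre $0$ and radius $1/A$. A class $\alpha\in H^1(S,\R)$ is \emph{subcritical} if $\max_{K(f)}\alpha<1$; this implies $\|\alpha\|\le A$. We set $B=\lceil 2+3LA\rceil$.

\subsection{The suspension}

Let $M=\wt S\times\R$, and let $\pr:M\to\wt S$ be the first projection. The \emph{vertical} $\{x\}\times\R$ represents the orbit of $x$, and the second coordinate is called \emph{time}. The \emph{position} $P:M\to\wt S$ is defined by $P(x,n)=\wt f^n(x)$ for $n\in\Z$, and by geodesic interpolation at constant speed in between. We set
\[T(x,t)=(Tx,t),\qquad\tau(x,t)=(\wt f^{-1}(x),t+1),\qquad\ell_\alpha(x,t)=t-u_\alpha(P(x,t)).\]
Then $P\circ T=T\circ P$ and $P\circ\tau=P$. For $n\in\Z$, the \emph{lift at time $n$} of a path $r$ of $\wt S$ is the path $(\wt f^{-n}\circ r,n)$ of $M$. Its position is $r$, and its image by $\pr$ has the same ends in $\partial\wt S$ as $r$.

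Any $p=(x,t)$ is joined to $\tau^{-1}p$ by the following \emph{standard path}. Set $n=\lfloor t\rfloor$. Go down vertically to $(x,n-1)$, follow the lift at time $n-1$ of the segment $[\wt f^{n-1}(x),\wt f^n(x)]$, and go up vertically to $(\wt f(x),t-1)$. Along this path, time and position stay within $2$ and $2L$ of those of $p$. Hence
\begin{equation}\label{EqStandard}
|\ell_\alpha-\ell_\alpha(p)|\le B\quad\text{on the standard path, for any subcritical }\alpha.
\end{equation}

\begin{definition}
A \emph{height function} of class $\alpha$ is a continuous map $H:M\to\R$ that is nondecreasing on each vertical and satisfies $H\circ\tau=H+1$ and $H\circ T=H-\alpha([T])$ for any $T\in\G$. Its \emph{error} is $\sup|H-\ell_\alpha|$.
\end{definition}

Let $\alpha$ be subcritical. Rounding times down to integers and using $f\in\HL$, we get for $s\ge t$
\begin{equation}\label{EqGrowth}
\ell_\alpha(x,s)-\ell_\alpha(x,t)\ge\Big(1-\max_{K(f)}\alpha\Big)(s-t)-B.
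\end{equation}
So in the formula
\[H_\alpha(x,t)=\min_{s\ge t}\ell_\alpha(x,s)\]
the minimum is attained with $s-t$ bounded, locally uniformly in $\alpha$. Therefore $H_\alpha(p)$ is continuous in $(\alpha,p)$, and $H_\alpha$ is a height function satisfying $\ell_\alpha-B\le H_\alpha\le\ell_\alpha$.

\subsection{Creation of hairs}

The value of $H_\alpha$ on one orbit may be unrelated to its values on the surrounding orbits, as happens near a sink. The next proposition corrects this. It joins any point of integer time to infinity by a path on which the height hardly exceeds its initial value, and by another one on which it hardly goes below this value.

\begin{prop}\label{PropHair}
There exists $C\ge B$, depending only on $L$ and $A$, such that the following holds. Let $\alpha$ be subcritical, $\A$ a nonempty compact set of subcritical classes, and $0<\kappa\le1/C$. Then there is a height function $H$ of class $\alpha$ and error at most $C$ with the following property.

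For any $p\in\wt S\times\Z$ and any null ray $r$ from $P(p)$, there are paths $\Phi^+,\Phi^-:[0,+\infty)\to M$ starting at $p$, whose images by $\pr$ converge to $r(\infty)$, and such that for any $\beta\in\A$,
\begin{align*}
H\le H(p)+C\kappa\quad&\text{and}\quad\ell_\beta\ge\ell_\beta(p)-C/\kappa&&\text{on }\Phi^+,\\
H\ge H(p)-C\kappa\quad&\text{and}\quad\ell_\beta\le\ell_\beta(p)+C/\kappa&&\text{on }\Phi^-.
\end{align*}
\end{prop}

We call $\Phi^+$ a \emph{forward hair} and $\Phi^-$ a \emph{backward hair}.

\begin{proof}
Set $D=50B$ and suppose that $\kappa\le1/(3BD)$.
\medskip

\noindent\textbf{Two operations on height functions.}
The \emph{drop} of a compact path $\sigma$ of $M$ is
\[\Delta(\sigma)=\max\big\{H_\beta(\sigma(s))-H_\beta(\sigma(s'))\mid s\le s',\ \beta\in\A\big\}\ge0.\]
It is invariant under $\G$ and $\tau$, subadditive under concatenation, zero on upward vertical segments, and small on paths contained in a small neighbourhood of a given point. By \eqref{EqStandard}, it is at most $3B$ on a standard path run in either direction.

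For a height function $G$ of class $\alpha$ and error at most $E$, define
\begin{align*}
G^\uparrow(p)&=\inf_{q\in M}\ \inf_{\sigma\text{ from }p\text{ to }q}\Big[\max\big(\max_\sigma G,\ G(q)+D\big)+\kappa\Delta(\sigma)\Big],\\
G^\downarrow(p)&=\sup_{q\in M}\ \sup_{\sigma\text{ from }q\text{ to }p}\Big[\min\big(\min_\sigma G,\ G(q)-D\big)-\kappa\Delta(\sigma)\Big].
\end{align*}
Testing on the concatenations of $D$ standard paths from $p$ to $\tau^{-D}p$ and from $\tau^Dp$ to $p$, we get
\begin{equation}\label{EqError}
0\le G^\uparrow-G\le2E+B+1,\qquad0\le G-G^\downarrow\le2E+B+1.
\end{equation}
By concatenation, any path $\sigma$ from $p$ to $p'$ satisfies
\begin{align}
G^\uparrow(p)&\le\max\big(\max_\sigma G,\ G^\uparrow(p')\big)+\kappa\Delta(\sigma),\notag\\
G^\downarrow(p')&\ge\min\big(\min_\sigma G,\ G^\downarrow(p)\big)-\kappa\Delta(\sigma).\label{EqConcat}
\end{align}
Applied to short paths, these inequalities show that $G^\uparrow$ and $G^\downarrow$ are continuous. Applied to upward vertical segments, they show that both are nondecreasing on verticals. So both are height functions of class $\alpha$.

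A path is \emph{almost optimal} if it attains the infimum or the supremum up to $\kappa$. Considering subpaths, we see that $G^\uparrow\le G^\uparrow(p)+\kappa$ on an almost optimal path for $G^\uparrow(p)$, and that $G^\downarrow\ge G^\downarrow(p)-\kappa$ on an almost optimal path for $G^\downarrow(p)$.

From now on we set $G=(H_\alpha)^\uparrow$ and $H=G^\downarrow$. By \eqref{EqError},
\[H_\alpha\le G\le H_\alpha+4B\qquad\text{and}\qquad G-12B\le H\le G,\]
and the error of $H$ is at most $17B$.

\begin{claim}\label{ClaimDeep}
There exists $C_1$, depending only on $B$, such that for any $p\in M$ there are:
\begin{enumerate}
\item a path $\sigma^+$ from $p$ to a point $q^+$, on which $H\le H(p)+C_1\kappa$, with $H(q^+)\le H(p)-35B$ and $\Delta(\sigma^+)\le C_1/\kappa$;
\item a path $\sigma^-$ from a point $q^-$ to $p$, on which $H\ge H(p)-C_1\kappa$, with $H(q^-)\ge H(p)+35B$ and $\Delta(\sigma^-)\le C_1/\kappa$.
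\end{enumerate}
\end{claim}

\begin{proof}
Take for $\sigma^-$ an almost optimal path for $G^\downarrow(p)$. Then $H\ge H(p)-\kappa$ on it, $\kappa\Delta(\sigma^-)\le G(p)-H(p)+\kappa\le12B+1$, and
\[H(q^-)\ge G(q^-)-12B\ge H(p)-\kappa+D-12B\ge H(p)+35B.\]

To build $\sigma^+$, consider the concatenation of $12B$ standard paths from $p$ to $\tau^{-12B}p$. Its subpaths, run in either direction, have drop at most $36B^2$. Set $z=H(p)+(36B^2+1)\kappa$. As $G(\tau^{-12B}p)\le H(p)$, this path has a first point $p'$ at which $G\le z$.

We have $H\le z$ on the arc from $p$ to $p'$. This is clear if $p'=p$. Otherwise $G\ge z$ on this arc. For any point $q$ of it, \eqref{EqConcat} applied to the reversed arc from $q$ to $p$ gives
\[\min(z,H(q))\le H(p)+36B^2\kappa<z,\]
hence $H(q)<z$.

We obtain $\sigma^+$ by following this arc, and then an almost optimal path for $(H_\alpha)^\uparrow(p')$. The latter has drop at most $(4B+1)/\kappa$, and $H\le G\le z+\kappa$ on it. Its endpoint satisfies
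\[H(q^+)\le H_\alpha(q^+)+4B\le z+\kappa-D+4B\le H(p)-35B.\qedhere\]
\end{proof}

\noindent\textbf{Construction of the hairs.}
Set $m=\lceil AR\rceil+34B$. The path $\Phi^+$ is the concatenation of:
\begin{itemize}
\item the path $\sigma^+$ of Claim~\ref{ClaimDeep};
\item $m$ standard paths from $q^+$ to $\tau^{-m}q^+$, on which $H\le H(q^+)+35B\le H(p)$ by \eqref{EqStandard};
\item the reverse of $\tau^{-m}\sigma^+$, which ends at $\tau^{-m}p$;
\item the lift of $r$ starting at $\tau^{-m}p$, on which $H\le H(p)-m+AR+34B\le H(p)$.
\end{itemize}
So $H\le H(p)+C_1\kappa$ on $\Phi^+$. For $\beta\in\A$ we have $\ell_\beta\ge\ell_\beta(p)-C_1/\kappa-B$ on $\sigma^+$, and the other three pieces lower this bound by at most $m+B+AR$. This gives the required estimates if $C$ is large enough. The path $\Phi^-$ is built in the same way from the reverse of $\sigma^-$, with $\tau^m$ in place of $\tau^{-m}$.
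\end{proof}

\section{The network associated to a face}

We prove Theorem~\ref{ThFace} by contradiction. Let $K$, $\alpha$, $F$ and $L$ be as in its statement, and suppose that there are $f_k\in\HL$ and positive numbers $\varep_k\to0$ such that
\begin{equation}\label{EqHyp}
d_H\big(K(f_k),(1-\varep_k)K\big)=o(\varep_k).
\end{equation}
Fix a countably infinite set $V$ of exposed points of $F$ that are not in $H_1(S,\Q)$. They are extreme points of $K$. As $\alpha$ is rational and equal to $1$ on $F$, the line spanned by $v\in V$ contains no nonzero integer class.

\subsection{A family of geodesics $X$}

For large $k$, the sets $K(f_k)$ contain a fixed ball centred at $0$, so the constants $A$, $B$, $C$ of the previous section do not depend on $k$. Set
\[\lambda_k=\frac{1-\varep_k^2}{\max_{K(f_k)}\alpha}=1+\varep_k+o(\varep_k),\qquad\kappa_k=\varep_k^{1/4},\qquad n_k=\lfloor\varep_k^{-1/2}\rfloor.\]
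Let $H_k$ be given by Proposition~\ref{PropHair} applied to $f_k$, the class $\lambda_k\alpha$, the number $\kappa_k$ and the set $\A_k=\{\beta\mid\max_{K(f_k)}\beta\le1-\kappa_k\}$. The maps $P$, $\tau$ and $\ell_\beta$ are now those of $f_k$.

The function $e_k(y)=H_k(y,1)-H_k(y,0)$ is nonnegative and $\G$-invariant. As the error of $H_k$ is at most $C$, for $n\ge0$ we have
\begin{equation}\label{EqSum}
\Big|\lambda_k\big(u_\alpha(\wt f_k^n(y))-u_\alpha(y)\big)-n+\sum_{j=0}^{n-1}e_k(\wt f_k^j(y))\Big|\le2C.
\end{equation}
For $v\in V$, choose $f_k$-invariant probability measures $\mu_k^v$ such that $\rho(\mu_k^v)=(1-\varep_k)v+o(\varep_k)$. Integrating \eqref{EqSum}, dividing by $n$ and letting $n\to+\infty$ gives
\begin{equation}\label{EqDefect}
\int e_k\dd\mu_k^v=1-\lambda_k\alpha(\rho(\mu_k^v))=o(\varep_k).
\end{equation}

The subgroup $\G_0=\{T\in\G\mid\alpha([T])\in\Z\}$ has finite index, so $\Sigma=\wt S/\G_0$ is a closed surface. We still denote by $\mu_k^v$ the normalized lift of this measure to $\Sigma$. It is invariant under the map induced by $\wt f_k$. The \emph{phase}
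\[\theta_k(y)=H_k(y,0)/\lambda_k\mod1\]
is well defined on $\Sigma$. Since $H_k(\wt f_k(y),0)=H_k(y,1)-1$, it satisfies
\begin{equation}\label{EqPhase}
\theta_k(\wt f_k(y))=\theta_k(y)+\Big(1-\frac1{\lambda_k}\Big)+\frac{e_k(y)}{\lambda_k}\mod1.
\end{equation}

Let $\Omega$ be the compact metrizable space of sequences $(y_j)_{j\in\Z}$ of $\wt S$ such that $d(y_j,y_{j+1})\le L$, considered modulo $\G_0$. Let $m_k^v$ be the image of $\mu_k^v$ by
\[y\longmapsto\big((\wt f_k^j(y))_{j\in\Z},\ \theta_k(y)\big)\in\Omega\times\R/\Z.\]
After a diagonal extraction, $m_k^v$ converges weakly to a measure $m^v$ for every $v\in V$.

\begin{lemma}\label{LemLimit}
For any $v\in V$:
\begin{enumerate}
\item $m^v$ is invariant under the product of the shift and the identity, and projects to the Lebesgue measure of $\R/\Z$;
\item on $\supp m^v$ we have, for any $i<j$,
\[|u_\alpha(y_j)-u_\alpha(y_i)-(j-i)|\le2C,\qquad\dist\big(J(y_j)-J(y_i),(j-i)K\big)\le L;\]
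\item $m^v$-almost everywhere, $(J(y_n)-J(y_0))/n\to v$ as $n\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{EqDefect} and \eqref{EqPhase}, $\theta_k\circ\wt f_k-\theta_k$ tends to $0$ in probability, which gives the invariance. The same formulas and the invariance of $\mu_k^v$ imply that, for any fixed $j\in\Z\setminus\{0\}$,
\[\big(1-e^{2\pi\mathrm{i}j(1-1/\lambda_k)}\big)\int e^{2\pi\mathrm{i}j\theta_k}\dd\mu_k^v=o(\varep_k).\]
As $1-1/\lambda_k\sim\varep_k$, the integral tends to $0$. This proves (1).

Point (2) follows by passing to the limit in \eqref{EqSum}, whose sum tends to $0$ in probability for fixed $n$, and in the definition of $\HL$.

By Birkhoff's theorem, the limit in (3) exists almost everywhere, and its integral is $\lim_k\rho(\mu_k^v)=v$. By (2) it takes values in $K$. As $v$ is an extreme point of $K$, it equals $v$ almost everywhere.
\end{proof}

Set $Y^v_\theta=\{\omega\in\Omega\mid(\omega,\theta)\in\supp m^v\}$. This is a compact shift-invariant set. We fix $\theta\in\R$, identified with its class modulo $1$, such that for any $v\in V$:
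\begin{enumerate}[label=(\alph*)]
\item\label{Ita} some sequence of $Y^v_\theta$ satisfies $(J(y_n)-J(y_0))/n\to v$;
\item\label{Itb} for any $\omega\in Y^v_\theta$, the point $(\omega,\theta)$ is a limit of points $(\omega',\theta')\in\supp m^v$ with $\theta'>\theta$ and $\theta'\to\theta$.
\end{enumerate}
Such a $\theta$ exists. Indeed, \ref{Ita} holds for almost every $\theta$ by Lemma~\ref{LemLimit}. Property~\ref{Itb} holds outside a countable set: for each $W$ in a countable basis of $\Omega$, the set $\{\theta'\mid Y^v_{\theta'}\cap W\ne\emptyset\}$ has at most countably many points that are isolated from the right.

By Lemma~\ref{LemLimit}(2), the sequences occurring in the sets $\supp m^v$ are quasi-geodesics with uniform constants. Each of them is tracked by the oriented geodesic joining its ends $y_{-\infty}$ and $y_{+\infty}$.

\begin{definition}
We denote by $X^v$ the set of oriented geodesics of $\Sigma$ that track a sequence of $Y^v_\theta$, and set $X=\bigcup_{v\in V}X^v$.
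\end{definition}

Below, increments of $J$ or $u_\eta$ along a geodesic of $\Sigma$ are computed on any lift.

\begin{lemma}\label{LemMeasure}
The quantity $u_\alpha(\gamma(t))-u_\alpha(\gamma(0))$ tends to $+\infty$ with $t$, uniformly over unit speed parametrizations $\gamma$ of geodesics of $X$. For any $v\in V$, the geodesic flow of $\Sigma$ has an ergodic probability measure $\nu_v$ whose support is made of geodesics of $X^v$, and such that $(J(\gamma(t))-J(\gamma(0)))/t$ tends to a positive multiple of $v$ for $\nu_v$-almost every $\gamma$.
\end{lemma}

\begin{proof}
By the Morse lemma, up to shifting the sequence tracked by $\gamma$, we have $J(\gamma(t))-J(\gamma(0))=J(y_n)-J(y_0)+O(1)$, where $n/t$ is bounded away from $0$ and $+\infty$ for large $t$. All constants are uniform. With Lemma~\ref{LemLimit}(2), this gives the first assertion. It also shows that any limit value of $(J(\gamma(t))-J(\gamma(0)))/t$ is a positive multiple of a point of $F$.

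As $Y^v_\theta$ is compact and shift-invariant, $X^v$ defines a compact invariant subset of $T^1\Sigma$. Averaging along the geodesic given by \ref{Ita}, we get an invariant measure on this set whose mean displacement is a positive multiple of $v$. As $v$ is extreme in $F$, almost all of its ergodic components have the same property.
\end{proof}

\subsection{Circuits of $X$}

\begin{definition}
A \emph{circuit} is a loop of $\Sigma$ made of finitely many nontrivial, positively oriented arcs of geodesics of $X$, such that the two geodesics meeting at each corner cross transversally. Its \emph{class} is the class in $H_1(S,\Z)$ of its projection to $S$.
\end{definition}

The next statement says that one can switch from one geodesic of $X$ to another as often as one likes, and still move in a direction of the face.

\begin{prop}\label{PropCircuit}
The class of any circuit belongs to the cone $\R_+F=\{sv\mid s\ge0,\ v\in F\}$.
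\end{prop}

We first go back from limit sequences to orbits of $f_k$.

\begin{lemma}\label{LemSegment}
Let $(y_j)$ be a sequence of $\wt S$ and $\theta'\in\R$, representing a point of $\supp m^v$. Then there are upward vertical segments $[p_k^-,p_k^+]\subset M$, of length $2n_k$ and with integer end times, such that:
\begin{enumerate}
\item $H_k\to\theta'$ uniformly on $[p_k^-,p_k^+]$;
\item the time and the position of the midpoint stay bounded;
\item $P(p_k^\pm)\to y_{\pm\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{EqDefect}, the nonnegative function $H_k(\cdot,n_k)-H_k(\cdot,-n_k)$ has $\mu_k^v$-integral $o(n_k\varep_k)$, so it tends to $0$ in probability. On the other hand, any neighbourhood of our point has $m_k^v$-measure bounded away from $0$ for large $k$. Hence there are $x_k\in\wt S$ such that $\wt f_k^j(x_k)\to y_j$ for any $j$, $\theta_k(x_k)\to\theta'$ modulo $1$, and $H_k(x_k,n_k)-H_k(x_k,-n_k)\to0$.

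The numbers $H_k(x_k,0)$ are bounded and $\lambda_k\to1$. So there are bounded integers $a_k$ such that $H_k(x_k,0)+a_k\to\theta'$. The points $p_k^\pm=\tau^{a_k}(x_k,\pm n_k)$ satisfy (1) and (2). By \eqref{EqSum}, the sequences $(\wt f_k^j(x_k))_{|j|\le n_k}$ are quasi-geodesics with uniform constants. They converge pointwise to $(y_j)$, which gives (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCircuit}]
Call \emph{chain} a sequence of oriented geodesics of $\wt S$ in which consecutive terms cross transversally, and each term meets its predecessor strictly before its successor. For finite sequences, this is an open condition on the ends. A circuit lifts to a chain $(\gamma_i)_{i\in\Z}$ with $\gamma_{i+r}=T\gamma_i$ for some $r\ge1$ and $T\in\G_0$, and its class is $[T]$.

Suppose that $[T]\notin\R_+F$. Then some $\eta\in H^1(S,\R)$ is nonnegative on $F$ and satisfies $\eta([T])<0$. Adding a small multiple of $\alpha$, we can suppose that $\eta>0$ on $F$. Multiplying $\eta$ by a small positive number, we can also suppose that $\beta=\alpha-\eta$ satisfies $\max_K\beta<1$. So there is $b>0$ such that, for large $k$, we have $\max_{K(f_k)}\beta\le1-b$ and $\beta\in\A_k$. Denote by $H'_k$ the height function $H_\beta$ of $f_k$. Then
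\begin{equation}\label{EqDiff}
\big|H'_k-H_k-u_\eta\circ P-(\lambda_k-1)\,u_\alpha\circ P\big|\le B+C.
\end{equation}

\noindent\textbf{The two ends of the chain.}
Choose a null axis $\gamma_*$ that crosses $\gamma_1$ transversally, strictly between its crossings with $\gamma_0$ and $\gamma_2$. Let $q\ge1$. The oscillation of $H_k$ on a lift of $\gamma_*$ or of $T^q\gamma_*$ is bounded independently of $k$ and $q$. Let $\Phi_{\mathrm{in}}$ be the lift of $\gamma_*$ at the last integer time for which $H_k\le\theta$ on it. Let $\Phi_{\mathrm{out}}$ be the lift of $T^q\gamma_*$ at the first integer time for which $H_k\ge\theta+1$ on it. By \eqref{EqDiff}, there is $C_2$ independent of $q$ such that, for $k$ large enough depending on $q$,
\[H'_k\ge-C_2\ \text{ on }\Phi_{\mathrm{in}},\qquad H'_k\le C_2+q\,\eta([T])\ \text{ on }\Phi_{\mathrm{out}}.\]
We fix $q$ such that $q\,\eta([T])<-2C_2$, and set $N=qr+1$. The sequence $\gamma_*,\gamma_1,\dots,\gamma_N,T^q\gamma_*$ is a chain.
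\medskip

\noindent\textbf{Orbits with increasing heights.}
We apply \ref{Itb} successively to $\gamma_N,\gamma_{N-1},\dots,\gamma_1$. After a small perturbation of these geodesics, which preserves the chain, each $\gamma_i$ tracks a sequence of $\bigcup_vY^v_{z_i}$, where
\[\theta<z_1<z_2<\dots<z_N<\theta+1.\]
For $1\le i\le N$, Lemma~\ref{LemSegment} gives a vertical segment $[p^-,p^+]$ on which $H_k=z_i+o(1)$ as $k\to+\infty$. By \eqref{EqGrowth}, we have $\ell_\beta(p^+)\ge bn_k-O(1)$ and $\ell_\beta(p^-)\le-bn_k+O(1)$.

Using the null rays of Lemma~\ref{LemRay}, attach a forward hair $\Phi_i^+$ to $p^+$ and a backward hair $\Phi_i^-$ to $p^-$. As $\kappa_k\to0$ and $1/\kappa_k=o(n_k)$, for large $k$ we get
\begin{align*}
H_k\le z_i+o(1)\quad&\text{and}\quad H'_k\ge-C_2&&\text{on }\Phi_i^+,\\
H_k\ge z_i-o(1)\quad&\text{and}\quad H'_k<-C_2&&\text{on }\Phi_i^-.
\end{align*}
Set $Z_i^\pm=\pr(\Phi_i^\pm)$, $Z_0^+=\pr(\Phi_{\mathrm{in}})$ and $Z_{N+1}^-=\pr(\Phi_{\mathrm{out}})$. Two points $p,p'$ of a vertical such that $H_k(p)<H_k(p')$ satisfy $H'_k(p)\le H'_k(p')$. Therefore, for large $k$,
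\begin{equation}\label{EqDisjoint}
Z_i^+\cap Z_j^-=\emptyset\qquad\text{whenever }0\le i<j\le N+1.
\end{equation}

For $1\le i\le N$, the paths $Z_i^-$ and $Z_i^+$ have the same origin. Their union joins two points of $\partial\wt S$, which tend to the ends of $\gamma_i$. Let $\gamma'_i$ be the geodesic from the end of $Z_i^-$ to the end of $Z_i^+$. Set also $\gamma'_0=\gamma_*$ and $\gamma'_{N+1}=T^q\gamma_*$; these have the same ends as $Z_0^+$ and $Z_{N+1}^-$. We fix $k$ so large that \eqref{EqDisjoint} holds and $(\gamma'_i)_{0\le i\le N+1}$ is a chain.
\medskip

\noindent\textbf{Propagation along the chain.}
Let $E_i\subset\partial\wt S$ consist of both ends of $\gamma'_0$ and of the forward ends of $\gamma'_1,\dots,\gamma'_i$. The convex hull of $E_0$ is $\gamma'_0$. By induction, for $1\le i\le N$, the convex hull of $E_i$ contains the forward ray of $\gamma'_i$ starting at its crossing with $\gamma'_{i-1}$. The geodesic $\gamma'_{i+1}$ crosses this ray (or $\gamma'_0$, if $i=0$) transversally at an interior point. So $E_i$ has points strictly on both sides of $\gamma'_{i+1}$, for any $0\le i\le N$.

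We now show by induction that $Z_0^+\cup\dots\cup Z_i^+$ is path connected for $i\le N$. Suppose that this holds for some $i<N$. Then this set contains a path joining two points of $E_i$ that are linked with the ends of $\gamma'_{i+1}$. Such a path meets $Z_{i+1}^-\cup Z_{i+1}^+$. By \eqref{EqDisjoint} it meets $Z_{i+1}^+$, which completes the induction.

For $i=N$, the same argument shows that $Z_0^+\cup\dots\cup Z_N^+$ meets $Z_{N+1}^-$. This contradicts \eqref{EqDisjoint}.
\end{proof}

\subsection{Irrational directions of the network}

Fix $v\in V$. As $v$ is exposed in $F\subset\{\alpha=1\}$, there is $\eta\in H^1(S,\R)$ that vanishes at $v$ and is positive on $F\setminus\{v\}$. No nonzero integer class is proportional to $v$, so Proposition~\ref{PropCircuit} implies that
\begin{equation}\label{EqPositive}
\eta(a)>0\quad\text{for any nonzero class }a\text{ of a circuit.}
\end{equation}
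On the other hand, by Lemma~\ref{LemMeasure}, $\nu_v$-almost every geodesic satisfies
\begin{equation}\label{EqZero}
u_\eta(\gamma(t))-u_\eta(\gamma(0))=o(t).
\end{equation}
The same lemma gives $t_*>2$ such that any arc of a geodesic of $X$ of length at least $t_*$, closed up by a path of length at most $1$, has nonzero class. It also shows that $\supp\nu_v$ does not contain two opposite vectors. Let $\Lambda_v$ be the projection of $\supp\nu_v$ to $\Sigma$.

\begin{lemma}\label{LemSimple}
No two geodesics of $\supp\nu_v$, distinct or not, cross transversally.
\end{lemma}

\begin{proof}
Otherwise there are a small disc of $\Sigma$ and two open sets $W_0,W_1\subset T^1\Sigma$ of positive measure, based in this disc, such that short geodesic arcs through $W_0$ and $W_1$ always cross transversally inside the disc. By ergodicity there is $s\ge t_*$ such that the set of vectors of $W_0$ that are in $W_1$ at time $s$ has positive measure. A typical geodesic $\gamma$ visits this set with positive frequency. So there are times $t_n=O(n)$ such that
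\[\dot\gamma(t_{2n})\in W_0,\qquad\dot\gamma(t_{2n+1})\in W_1,\qquad t_{2n+1}-t_{2n}=s,\qquad t_{2n+2}-t_{2n+1}\ge t_*.\]

Let $a_n$ be the class of the arc $\gamma([t_n,t_{n+1}])$ closed up inside the disc. It is nonzero, and it is the class of a circuit with one corner. So $\eta(a_n)>0$ by \eqref{EqPositive}. The classes $a_{2n}$ take finitely many values, hence $\eta(a_{2n})$ is bounded away from $0$. As
\[u_\eta(\gamma(t_n))-u_\eta(\gamma(t_0))=\eta(a_0)+\dots+\eta(a_{n-1})+O(1),\]
this contradicts \eqref{EqZero}.
\end{proof}

Thus $\Lambda_v$ is a geodesic lamination, and the projection $\supp\nu_v\to\Lambda_v$ is a homeomorphism, which orients the leaves continuously. By Theorem~\ref{ThLam}, every half-leaf is dense. No leaf is closed, because the direction of $v$ is irrational.

\begin{lemma}\label{LemOneWay}
Either no geodesic of $X$ crosses a leaf of $\Lambda_v$ from left to right, or no geodesic of $X$ crosses a leaf of $\Lambda_v$ from right to left.
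\end{lemma}

\begin{proof}
Otherwise there are short arcs $I$ and $I'$ of geodesics of $X$, whose interiors meet $\Lambda_v$, such that $I$ crosses all the leaves it meets from left to right, and $I'$ from right to left. The forward half-leaf of a point $x_0\in\Lambda_v$ interior to $I$ meets the interior of $I'$. We shrink $I$ around $x_0$, keeping its endpoints outside $\Lambda_v$. The leaves issued from $I$ then run side by side until they reach $I'$. This defines a holonomy map $\phi:I\cap\Lambda_v\to I'$, which preserves the left-right order.

As $x_0$ is not on a closed leaf, we can also suppose that first return times to $I$ exceed $t_*$ and the transit times from $I$ to $I'$. These return times are bounded above, by minimality.

For $x\in I\cap\Lambda_v$, let $x'\ne x$ be its first return to $I$. Let $a(x)\ne0$ be the class of the leaf arc from $x$ to $x'$, closed up along $I$. There are two cases.
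\begin{itemize}
\item If $x'$ is on the left of $x$, then this loop is a circuit.
\item If $x'$ is on the right of $x$, then the leaf arc from $\phi(x)$ to $\phi(x')$, closed up along $I'$, is a circuit freely homotopic to this loop.
\end{itemize}
In both cases $\eta(a(x))>0$ by \eqref{EqPositive}. The classes $a(x)$ take finitely many values and the return times are bounded. So $u_\eta$ grows linearly along any leaf, which contradicts \eqref{EqZero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThFace}]
If the theorem fails, then \eqref{EqHyp} holds for some sequences $(f_k)$ and $(\varep_k)$, and the results of this section apply. The same alternative of Lemma~\ref{LemOneWay} holds for all $v$ in an infinite set $V'\subset V$.

When two oriented geodesics cross, one crosses the other from left to right, and the latter crosses the former from right to left. All the leaves of the laminations $\Lambda_v$ belong to $X$. Hence the $\Lambda_v$ for $v\in V'$ do not cross each other, and the closure of their union is a geodesic lamination. It carries the ergodic measures $(\nu_v)_{v\in V'}$. These are pairwise distinct, because distinct points of $F$ are not proportional. This contradicts Theorem~\ref{ThLam}.
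\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMeagre}]
The elements of $\K$ that do not contain $0$ in their interior form a closed nowhere dense set. By Theorem~\ref{ThDev}, it is thus enough to prove that $\{K(f)\mid f\in\HL\}$ is nowhere dense for any integer $L\ge1$.

Suppose that its closure contains a nonempty open set $U$. Choose a strictly convex body $K_0\in U$ with $0$ in its interior. Choose $\alpha\in H^1(S,\Q)$ such that $\max_{K_0}\alpha$ is slightly larger than $1$, so that $K=K_0\cap\{\alpha\le1\}$ belongs to $U$. The face $K\cap\{\alpha=1\}$ is a strictly convex body of dimension $2g-1\ge3$. It has uncountably many exposed points, so Theorem~\ref{ThFace} applies. For small $\varep>0$, the set $(1-\varep)K$ is then in $U$, and at positive distance from $\{K(f)\mid f\in\HL\}$. This is a contradiction.
\end{proof}

\section{An open set of forbidden shapes}\label{SecBox}

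In this section we switch between curves that orbits seldom cross, rather than between orbits. Fix $f\in\Homeo_0(S)$. The \emph{width} of $\eta\in H^1(S,\R)$ is
\[w(\eta)=\max_{K(f)}|\eta|=\lim_{N\to+\infty}\frac1N\sup\big|u_\eta\circ\wt f^N-u_\eta\big|.\]

\subsection{Slow geodesics}

\begin{definition}
Let $n\ge1$. A simple closed geodesic of $S$ is \emph{$n$-slow} if the segment $[x,\wt f^N(x)]$ meets at most $2N/n+O(1)$ of its lifts, uniformly in $x\in\wt S$ and $N\ge0$.
\end{definition}

The next proof starts with the classical averaging construction of cross sections \cite{Sch}; compare with \cite{Kwa2} for the torus.

\begin{lemma}\label{LemSlow}
If $\eta\in H^1(S,\Z)$ satisfies $w(\eta)<\frac1{(3g-2)n}$, then $\eta$ is Poincar\'e dual to an integer combination of $n$-slow geodesics.
\end{lemma}

\begin{proof}
Set $m=3g-2$. For large $N$, the function $u=\frac1N\sum_{j=0}^{N-1}u_\eta\circ\wt f^j$ satisfies $\sup|u\circ\wt f-u|<1/(mn)$, hence $\sup|u\circ\wt f^n-u|<1/m$. This inequality persists if we replace $u-u_\eta$, which is a continuous function on $S$, by a close smooth function. Then $u$ induces a smooth map $S\to\R/\Z$.

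Take regular values close enough to the points $j/m$. Their preimages $C_1,\dots,C_m$ are pairwise disjoint multicurves, each dual to $\eta$, and $f^n(C_l)\cap C_j=\emptyset$ for $l\ne j$. Their essential components fall into at most $3g-3<m$ isotopy classes. So there is $j$ such that any essential component $c$ of $C_j$ is isotopic to a component $c'$ of some other $C_l$. Both $c'$ and $f^n(c')$ are disjoint from $c$. It remains to prove that the geodesic isotopic to $c$ is $n$-slow.

Say that a lift of $c$ is \emph{between} $x$ and $y$ if it separates these points or contains one of them. Suppose that three lifts $\wt c_1,\wt c_2,\wt c_3$, in this order, are between $x$ and $\wt f^n(x)$. For $i=1,3$, let $D_i$ be the closed side of $\wt c_i$ that does not contain $\wt c_2$. Then $x\in D_1$ and $\wt f^n(x)\in D_3$.

Let $\wt c\,'$ be the lift of $c'$ that has the same ends as $\wt c_2$. Both $\wt c\,'$ and $\wt f^n(\wt c\,')$ have these ends and avoid $\wt c_1\cup\wt c_3$, so both separate $D_1$ from $D_3$. As $\wt f$ is the identity on $\partial\wt S$, the map $\wt f^n$ sends the side of $\wt c\,'$ containing $D_1$ to the side of $\wt f^n(\wt c\,')$ containing $D_1$. This contradicts $\wt f^n(x)\in D_3$.

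Hence at most two lifts of $c$ are between $x$ and $\wt f^n(x)$, and at most $2N/n+O(1)$ are between $x$ and $\wt f^N(x)$. Each lift of $c$ stays at a uniformly bounded distance from the corresponding geodesic. Replacing the lifts by these geodesics only affects the count for those passing near $x$ or $\wt f^N(x)$, and their number is bounded.
\end{proof}

\begin{prop}\label{PropOdd}
Suppose that two classes of $H^1(S,\Z)$ have nonzero cup product and widths smaller than $\frac1{(3g-2)n}$. Then there are $\zeta_1,\zeta_2\in H^1(S,\Z)$, of widths at most $4/n$, such that $\zeta_1\wedge\zeta_2$ is odd.
\end{prop}

\begin{proof}
By Lemma~\ref{LemSlow}, there are two $n$-slow geodesics with nonzero algebraic intersection number. Their union is a graph $\Gamma$. A regular neighbourhood of $\Gamma$ has positive genus, so it contains two curves crossing once. As $H_1(\Gamma,\Z)$ is generated by embedded cycles, two embedded cycles of $\Gamma$ have odd intersection number. Let $\zeta_1,\zeta_2$ be their dual classes.

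Up to a bounded error, $|u_{\zeta_i}(y)-u_{\zeta_i}(x)|$ is at most the number of points where $[x,y]$ meets the preimage of $\Gamma$. If $x$ is outside this preimage and $y=\wt f^N(x)$, this number is at most $4N/n+O(1)$. Such points $x$ are dense, so $w(\zeta_i)\le4/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThBox}]
Suppose that $\frac56Q\subset K(f)\subset Q$. The classes $\eta_1$ and $\eta_2$ have widths at most $\frac1{15g}<\frac1{5(3g-2)}$. Proposition~\ref{PropOdd} with $n=5$ gives integer classes $\zeta_1,\zeta_2$ of widths at most $4/5$, with odd cup product. But any integer class outside $\Z\eta_1+\Z\eta_2$ has width at least $5/6$, and the cup product is even on $\Z\eta_1+\Z\eta_2$. This is a contradiction.

Finally, any element of $\K$ close enough to the rational box $\frac{11}{12}Q$ lies between $\frac56Q$ and $Q$.
\end{proof}

\subsection{Two questions}

We end with two points that our arguments do not decide. First, we do not know whether the set of all $K(f)$ is nowhere dense in $\K$. This would follow from a version of Theorem~\ref{ThFace} in which $c$ does not depend on $L$. Second, Theorem~\ref{ThMeagre} does not apply to any given smooth convex body. In particular, we do not know whether an ellipsoid of full dimension can be a rotation set in genus $g\ge2$.

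\end{document}
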